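\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{}{0pt}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sb}{\mathbb S}
\newcommand{\del}{\partial}
\newcommand{\so}{\mathsf o}
\newcommand{\sO}{\mathsf O}
\newcommand{\Kt}{\widetilde K}
\DeclareMathOperator{\osc}{osc}

\title{\bf Contracting matter spacetimes with torus symmetry.\\
\Large Cauchy stability from initial data and\\ classification of collapsing areal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

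\begin{document}
\maketitle

\begin{abstract}
In the contracting regime, the Cauchy stability theorem of Le Floch and LeFloch for $\TT^2$-symmetric Einstein--Euler and Einstein--Navier--Stokes flows assumes a lower bound on the conformal length of the solution. First, we derive such a bound, explicitly and from the initial data alone, on an open and dense set of data in the energy topology. It holds with arbitrary twists, for Euler fluids with shocks and vacuum, and for isotropic Navier--Stokes potentials. Thus generic finite-energy Einstein--Euler developments cannot collapse at positive orbit area, which was known in vacuum and in Gowdy symmetry. Second, we classify all smooth Einstein--Euler flows of positive density that do collapse at positive area: each profile of the transported twist gives exactly a four-parameter family. Their initial data form a meagre set in the $C^\infty$ topology. They are spatially homogeneous if the velocity is orthogonal to the orbits, but not in general.
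\end{abstract}

\section{Introduction}

\subsection{Contracting spacetimes with torus symmetry}

\subsubsection{Areal flows}
We study the Einstein equations $G_{\alpha\beta}=T_{\alpha\beta}$ with $\TT^2$ symmetry on $\TT^3$, in the setting of Le Floch and LeFloch \cite{LL}. The metric is
\[
g=\Omega^2(-dt^2+\lambda^2dx^2)+|t|e^P\bigl(dy+Q\,dz+(G+QH)dx\bigr)^2+|t|e^{-P}(dz+H\,dx)^2,
\]
with coefficients depending on $t<0$ and $x\in\Sb^1$. The orbits have area $|t|$, which decreases toward the future. In the adapted orthonormal frame, $e_0$ is normal to the slices and $e_2,e_3$ are tangent to the orbits. The one-form $\LL=dP+ie^PdQ$ has components $L_0,L_1$, and $K=g(e_2+ie_3,[e_1,e_0])$ is the twist.

The fluid has density $\mu$, velocity $u$ and pressure $p(\mu)$. As in \cite{LL}, we assume
\[
p\in C^1[0,\infty)\cap C^2(0,\infty),\quad p(0)=0,\quad p'(0)<1,\quad 0<p'<1\text{ on }(0,\infty),\quad \lim_{\mu\to\infty}p'=k_\infty^2\in(0,1),
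\]
and that either $p'(0)>0$, or $p/\mu^\gamma$ has a finite positive limit at $0$ for some $\gamma>1$. The unknowns are grouped as $\Phi=(\sqrt{2(\mu+p)}\,u,\LL)$ and $\Psi=(\int^x\lambda,\log\Omega,K)$. With $dV=|t|\Omega\lambda\,dx$, the conformal length, volume and energy are
\[
\cL=\int\lambda\,dx,\qquad \cV=\int dV,\qquad
\cE=\int\Bigl(2T^{00}+\tfrac12\bigl(|L_0|^2+|L_1|^2+|K|^2\bigr)\Bigr)\Omega\,dV+\frac{3\cL}{2|t|}.
\]

\subsubsection{Conditional Cauchy stability}
Three models are treated in \cite{LL}: the Einstein--Euler system, and the particle-production and dissipated-energy Einstein--Navier--Stokes systems. The last two are defined by a potential $\chi(\beta,\zeta)$ and a relaxation rate map. We always take them to be admissible, torus-adapted and with coercive stress, in the sense of that paper.

Its main result, \cite[Theorem 1.2]{LL}, reads as follows in the contracting regime. Consider a regular flow on $I=[t_0,t_1]\subset(-\infty,0)$. Suppose that the initial volume, energy and $BV$ norm of $\Psi$ are at most $\mathcal I_0$, that the initial parallel momentum per particle is at most $C^\parallel$, and that
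\begin{equation}\label{hyp}
\cL(t)\ge\cL_{\min}>0\qquad\text{for all }t\in I.
\end{equation}
Then, with $\mathfrak d_*\ge0$ the production density of the model,
\begin{equation}\label{stab}
\begin{aligned}
&\sup_t\bigl(\|\Phi\|_{L^2(\TT^3)}+\|\Psi\|_{BV(\TT^3)}\bigr)
+\sup_x\bigl(\|\Phi\|_{L^2(I\times\TT^2)}+\|\Psi\|_{BV(I\times\TT^2)}\bigr)
+\int_{I\times\TT^3}\mathfrak d_*\\
&\qquad\le C(\mathcal I_0,t_0,t_1,\cL_{\min}^{-1},C^\parallel).
\end{aligned}
\end{equation}
The integrals use the induced volume forms, and $C$ is independent of the relaxation rate map. We regard the pressure law, the potential and the modulus of one initial orbit as fixed.

\subsubsection{Earlier work}
Hypothesis \eqref{hyp} concerns the solution, and in \cite{LL} it is deduced from the data only on a short time interval. It also governs the end of the foliation. The weak Einstein--Euler developments of \cite[Theorem 1.1]{LL2} exist on $[t_0,t_*)$, where either $t_*=0$ or $\cL\to0$ as $t\to t_*<0$.

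That paper obtains $t_*=0$ generically in two subclasses. The first is the vacuum case, where Isenberg and Weaver \cite{IW} showed that flat Kasner is the only exception. The second is the Gowdy case $K=0$. There, answering a question from \cite{LR}, Grubic and LeFloch \cite{GL} proved that $t_*=0$ when a certain conserved quantity $\mathcal D$ is non-zero, and found homogeneous solutions with $t_*<0$. For Vlasov matter see \cite{W,S}. For fluids with twists the quantities used in \cite{GL} are not conserved, and we know of no earlier result in that case.

\subsection{Stability and classification}

\subsubsection{A lower bound from the initial data}
Set $S=K^2+2(T^{22}-T^{33}+2iT^{23})$. We use one algebraic property of the matter along the flow:
\begin{equation}\label{kappa}
|S|\le\kappa\bigl(|K|^2+2T^{00}-2T^{11}\bigr)\qquad\text{for a constant }\kappa\ge0.
\end{equation}
By Lemma~\ref{lem:kappa}, it holds with $\kappa=1$ for all Euler flows and all isotropic Navier--Stokes potentials, which include the explicit example of \cite[Section 6.3]{LL}. It holds with $\kappa=0$ in Gowdy symmetry.

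\begin{theorem}[Cauchy stability from initial data]\label{thmA}
Consider on $[t_0,t_1]\subset(-\infty,0)$ a regular flow of one of the three models, or a weak Einstein--Euler flow in the sense of Definition~\ref{def:weak}. Assume \eqref{kappa} and set
\[
W_0=\sum_\pm\int_{\Sb^1}\Bigl(\Omega\,|L_0\pm L_1|-\frac{\kappa}{|t_1|}\Bigr)_+\lambda\,dx\,\Big|_{t=t_0}.
\]
\begin{enumerate}
\item \textbf{Lower bound.} For all $t\in[t_0,t_1]$,
\begin{equation}\label{lower}
\cL(t)\ge\frac{t^2\,W_0^2}{8\,|t_0|\,\cE(t_0)}.
\end{equation}
\item \textbf{Stability.} For regular flows with $W_0>0$, estimate \eqref{stab} holds without hypothesis \eqref{hyp}, with a constant $C(\mathcal I_0,t_0,t_1,W_0^{-1},C^\parallel)$.
\item \textbf{Genericity.} The condition $W_0>0$ is open and dense in the energy topology, among smooth data and among finite-energy data. On a dense $G_\delta$ set of finite-energy data it holds for all $t_1<0$ at once. In Gowdy symmetry it holds unless $\LL$ vanishes on the initial slice.
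\item \textbf{Sharpness.} The power $W_0^2$ in \eqref{lower} is optimal as $W_0\to0$. For $\kappa=1$, the threshold $1/|t_1|$ cannot be replaced by $\kappa'/|t_1|$ with $\kappa'<1$.
\end{enumerate}
\end{theorem}

For generic data, therefore, no weak Einstein--Euler flow ends with $\cL\to0$ at a time $t_*<0$. In Gowdy symmetry our condition is strictly weaker than $\mathcal D\ne0$, since $\mathcal D$ vanishes whenever $L_0$ does.

\subsubsection{The flows that collapse}
We next determine exactly when \eqref{hyp} fails for a smooth perfect fluid. Here we also assume
\begin{equation}\label{symbol}
p\in C^\infty(0,\infty),\qquad \lim_{\mu\to\infty}(\mu\,\del_\mu)^np'(\mu)=0\quad\text{for all }n\ge1,
\end{equation}
which includes the law $p=k_\infty^2\mu$. A \emph{collapsing flow} is a smooth Einstein--Euler flow with $\mu>0$ on an interval $[t_0,t_*)$, with $t_*<0$, such that $\cL\to0$ as $t\to t_*$.

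The components $\Kt$ of the twist in the Killing basis are transported by the fluid. Label the fluid lines by the particle number $m\in\RR/m_0\mathbb Z$, where $m_0$ is the total particle number. Then $\Kt=\Kt(m)$ is a smooth loop in $\RR^2$, fixed by the initial data. We call $(m_0,\Kt)$ the \emph{twist profile}.

\begin{theorem}[Classification of collapsing flows]\label{thmB}
Assume \eqref{symbol}.
\begin{enumerate}
\item \textbf{Asymptotics.} In a collapsing flow, $\cE$ tends to some $\cE_*\in(0,\infty)$ and $(P,Q)$ tends uniformly to a constant $(P_*,Q_*)$. Moreover $\cL\asymp t_*-t$, and uniformly $\mu\to\infty$ and $u^1,u^2,u^3\to0$. The norm $\|\Phi\|_{L^2(\TT^3)}$ tends to infinity.
\item \textbf{Existence and uniqueness.} For every smooth twist profile and every $(t_*,\cE_*,P_*,Q_*)\in(-\infty,0)\times(0,\infty)\times\RR^2$, there is a collapsing flow with these data. It is unique up to the choice of $t_0$ and of the coordinate $x$.
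\item \textbf{Rigidity.} A collapsing flow whose velocity is orthogonal to the orbits is spatially homogeneous. Smooth Gowdy data with $\mu>0$ generate a collapsing flow if and only if they are homogeneous, $\LL=0$, and $|t_0|\cE(t_0)>3\cL(t_0)$.
\item \textbf{Genericity.} Among smooth data with $\mu>0$ at time $t_0$, those generating a collapsing flow form a meagre set in the $C^\infty$ topology.
\end{enumerate}
\end{theorem}

No smallness and no rate of convergence is assumed in the uniqueness statement. The existence statement shows that \eqref{hyp} cannot simply be deleted from \cite[Theorem 1.2]{LL}, whatever the twist profile. It also shows that the rigidity of \cite{IW} does not extend to all fluids: if $\Kt$ vanishes somewhere but not everywhere, then $|K|$ is not constant on any slice.

\subsubsection{Methods}
The field equations, the energy and volume monotonicity, and the transport of $\Kt$ come from \cite{LL}. Bounding $\cL\cE$ below by the Cauchy--Schwarz inequality is the strategy of \cite{GL}. We apply it to a new monotone functional, modelled on Kruzhkov's entropies. For weak flows we prove a renormalization property in the sense of \cite{DL}, using a one-sided Lipschitz flow as in \cite{BJ}.

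The gradient bound in Part II uses the Riccati argument of Lax \cite{Lax} and John \cite{John}; see \cite{RS} for breakdown of self-gravitating fluids in plane symmetry. Lemma~\ref{lem:mix} is Doeblin's argument for the Goldstein--Kac system. Solving Cauchy problems that start closer and closer to a singularity is a standard device in Fuchsian theory. Fuchsian constructions of fluid singularities at zero orbit area are in \cite{A,BL}.

\subsection{Organization of the paper}
Part I collects the equations (Section~\ref{s2}) and proves Theorem~\ref{thmA} (Section~\ref{s3}). Part II establishes pointwise bounds on collapsing flows (Section~\ref{s4}), derives a rescaled system and a gradient bound (Section~\ref{s5}), and proves Theorem~\ref{thmB} (Section~\ref{s6}). Section~\ref{s7} lists what remains open.

\part{Cauchy stability from initial data}

\section{The field equations}\label{s2}

\subsubsection{Quotient metric and energy}
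From now on the time variable is $r=|t|$, with $r_0=|t_0|$, $r_1=|t_1|$, $r_*=|t_*|$, and we take $e_0=\Omega^{-1}\del_r$. This only exchanges the two terms of $W_0$. Set
\[
\begin{gathered}
M^{00}=2T^{00}+\tfrac12(|L_0|^2+|L_1|^2+|K|^2),\qquad M^{01}=2T^{01}-\Re(L_0\overline{L_1}),\\
M^{11}=2T^{11}+\tfrac12(|L_0|^2+|L_1|^2-|K|^2).
\end{gathered}
\]
The dominant energy condition gives $|M^{ab}|\le M^{00}$ and $2|M^{01}|\le M^{00}+M^{11}$. By \cite[Sections 3.1 and 6.1]{LL}, all three models satisfy
\begin{equation}\label{metric}
\lambda_r=\frac r2\lambda\Omega^2(M^{00}-M^{11})\ge0,\quad
(\log\Omega)_r=\frac r2\Omega^2M^{11}-\frac1{4r},\quad
(\log\Omega)_x=-\frac r2\lambda\Omega^2M^{01}.
\end{equation}
Smooth Euler flows also satisfy
\begin{equation}\label{energy}
(r\lambda\Omega^2M^{00})_r+(r\Omega^2M^{01})_x=-\tfrac12\lambda\Omega^2M_{\rm sour},\qquad |M_{\rm sour}|\le5M^{00},
\end{equation}
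where $M_{\rm sour}=\frac52|K|^2+|L_0|^2-|L_1|^2+3(T^{22}+T^{33})-\operatorname{tr}T$. With dissipation, the balance law holds with $\ge$ in place of $=$. Integrating this energy inequality together with the equation for $\lambda$ gives \cite[Section 8.2]{LL}
\begin{equation}\label{Emono}
r\cE(r)\le r_0\cE(r_0)\qquad(r\le r_0).
\end{equation}

\subsubsection{Wave amplitudes}
With $A=\Omega L_0$ and $B=\Omega L_1$, the divergence and curl equations of \cite{LL} for $\LL$ read
\[
\begin{aligned}
(\lambda A)_r-B_x&=-\lambda A/r-i\lambda(A\,\Im A-B\,\Im B)+\tfrac12\lambda\Omega^2S,\\
(\lambda B)_r-A_x&=i\lambda(A\,\Im B-B\,\Im A).
\end{aligned}
\]
Hence $Y_\pm=A\pm B$ satisfy
\begin{equation}\label{Y}
(\lambda Y_\pm)_r\mp(Y_\pm)_x=R_\pm:=-\frac{\lambda}{2r}(Y_++Y_-)-i\lambda Y_\pm\Im Y_\mp+\frac12\lambda\Omega^2S.
\end{equation}
By \eqref{metric}, condition \eqref{kappa} says exactly that
\begin{equation}\label{source}
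\bigl|\tfrac12\lambda\Omega^2S\bigr|\le\kappa\,\lambda_r/r .
\end{equation}

\begin{lemma}\label{lem:kappa}
Condition \eqref{kappa} holds with $\kappa=1$ for the Euler model, for isotropic potentials $\chi=\chi(\beta_\alpha\beta^\alpha,\zeta)$, and for all torus-adapted potentials when the velocity is orthogonal to the orbits. In Gowdy symmetry it holds with $\kappa=0$.
\end{lemma}

\begin{proof}
The auxiliary stress of the dissipated-energy model does not enter \eqref{kappa}. In the first two cases $T=a\,u\otimes u+\pi g$, and the dominant energy condition gives $a\ge0$ and $a\ge2\pi$. With $u^\parallel=u^2+iu^3$,
\[
|T^{22}-T^{33}+2iT^{23}|=a|u^\parallel|^2\le a|u^\parallel|^2+a-2\pi=T^{00}-T^{11}.
\]
A torus-adapted potential is invariant under rotations of $(e_2,e_3)$. So $u^\parallel=0$ implies $S=K^2$, which gives the last two claims.
\end{proof}

\section{A monotone functional for the gravitational waves}\label{s3}

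\subsection{Regular flows}

\begin{proposition}\label{prop:W}
Let $\varrho=\kappa/r_1$. For a regular flow satisfying \eqref{kappa}, the function
\[
W(r)=\sum_\pm\int_{\Sb^1}(|Y_\pm|-\varrho)_+\,\lambda\,dx
\]
is non-increasing in $r\in[r_1,r_0]$.
\end{proposition}

\begin{proof}
Let $F(Y)=f(|Y|)$, where $f$ is smooth and convex, vanishes near $[0,\varrho]$, and has slope $1$ for large arguments. From \eqref{Y},
\begin{equation}\label{renorm}
(\lambda F(Y_\pm))_r\mp F(Y_\pm)_x=\bigl(F(Y_\pm)-\nabla F(Y_\pm)\cdot Y_\pm\bigr)\lambda_r+\nabla F(Y_\pm)\cdot R_\pm .
\end{equation}
The quadratic term of $R_\pm$ is orthogonal to $Y_\pm$ and drops out. By \eqref{source} and convexity, the terms containing $\lambda_r$ and $S$ add up to at most
\[
\lambda_r\bigl(f(|Y_\pm|)+f'(|Y_\pm|)(\varrho-|Y_\pm|)\bigr)\le\lambda_rf(\varrho)=0 .
\]
The remaining terms, summed over both signs, equal
\[
-\frac\lambda{2r}\bigl(\nabla F(Y_+)-\nabla F(-Y_-)\bigr)\cdot\bigl(Y_+-(-Y_-)\bigr)\le0,
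\]
since $\nabla F$ is odd and monotone. Integrate in $x$ and let $f\to(\,\cdot-\varrho)_+$ uniformly.
\end{proof}

\subsection{Weak flows}

The following class contains both finite-energy entropy formulations of \cite[Section 4.3]{LL}, without stress-energy corrector.

\begin{definition}\label{def:weak}
Parametrize the circle so that $\lambda(r_0,\cdot)$ is constant. A \emph{weak Einstein--Euler flow} has $\log\Omega,K\in L^\infty$ and $\Phi\in L^\infty_rL^2_x\cap L^\infty_xL^2_r$. It satisfies \eqref{metric}, \eqref{Y} and the energy inequality in the sense of distributions, with the initial data included in the weak formulation.
\end{definition}

By \eqref{metric}, $\log\lambda$ is then bounded, and $\lambda$ is absolutely continuous and non-decreasing in $r$ for almost every $x$. Inequality \eqref{Emono} holds for almost every $r$.

\begin{proposition}\label{prop:weak}
A weak Einstein--Euler flow satisfies \eqref{renorm} in the sense of distributions, and $W(r)\ge W(r_0)$ for almost every $r$.
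\end{proposition}

\begin{proof}
The first claim is local. We treat $Y=Y_+$, $R=R_+\in L^1$; the other sign is symmetric. On a short interval $[x_0,x_1]$ define rays $r=X(x,a)$ by
\[
X_x=-\lambda(X,x),\qquad X(x_0,a)=a .
\]
Carath\'eodory solutions exist. Since $\lambda$ is non-decreasing in $r$, they are unique, and $X$ is Lipschitz with $0\le X_a\le1$.

\emph{Step 1: energy flux across a ray.} Fix $a$, extend $X$ as a constant on each side of $[x_0,x_1]$, and let $\varphi^a_\epsilon=\min\bigl(1,(r-X)_+/\epsilon\bigr)$. The current in \eqref{energy} is integrable, and its divergence is a locally finite measure. On the strip $X<r<X+\epsilon$ we have $|X_x|\le\lambda(r,x)$, so
\[
r\Omega^2(\lambda M^{00}-X_xM^{01})\ge r\lambda\Omega^2(M^{00}-|M^{01}|)\ge\lambda_r .
\]
Testing the divergence with $\varphi_\epsilon^a$ times a fixed cut-off therefore gives
\begin{equation}\label{flux}
\frac1\epsilon\int_{x_0}^{x_1}\bigl(\lambda(X+\epsilon,x)-\lambda(X,x)\bigr)dx\le C.
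\end{equation}

\emph{Step 2: the equation between two rays.} Test \eqref{Y} with $\varphi^a_\epsilon-\varphi^{a'}_\epsilon$ times a function of $x$, for $a<a'$. The function $(\lambda\del_r-\del_x)\varphi^a_\epsilon$ equals $(\lambda(r,x)-\lambda(X,x))/\epsilon$ on the strip and vanishes elsewhere. By \eqref{flux}, each strip contributes at most $C\sqrt\epsilon\,\|Y\|_{L^\infty_xL^2_r}$. As $\epsilon\to0$ we obtain
\[
\frac d{dx}\int_{X(x,a)}^{X(x,a')}Y\,dr=-\int_{X(x,a)}^{X(x,a')}R\,dr .
\]

\emph{Step 3: chain rule.} The change of variables $r=X(x,a)$ is valid for integrable functions, because $X(x,\cdot)$ is monotone and Lipschitz. Thus $J=X_a$ and $Z=Y(X,x)J$ are absolutely continuous in $x$ for almost every $a$, with
\[
Z_x=-R(X,x)J,\qquad J_x=-\lambda_r(X,x)J .
\]
The function $JF(Z/J)$ is Lipschitz in $(Z,J)$ and smooth where $J>0$. Where $J=0$ we have $Z=0$, so there it vanishes together with its $x$-derivative almost everywhere. Hence
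\[
\del_x\bigl(JF(Z/J)\bigr)=-\bigl[(F-\nabla F\cdot Y)\lambda_r+\nabla F\cdot R\bigr](X,x)\,J .
\]
Multiplying by a test function evaluated at $(X,x)$ and changing variables back gives \eqref{renorm}.

As before, $W$ is then monotone outside a null set of times. As $r\to r_0$, we have $\lambda\to\lambda(r_0)$ in $L^1$, and $\lambda Y_\pm$ converges weakly to its initial value. By convexity, $W(r_0)\le\liminf_{r\to r_0}W(r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{s33}

\subsubsection{Lower bound and stability}
We have $\sum_\pm\int|Y_\pm|^2\lambda\,dx\le4\cE/r$. Propositions~\ref{prop:W} and~\ref{prop:weak} and the Cauchy--Schwarz inequality give $W_0^2\le W(r)^2\le8\cL(r)\cE(r)/r$. With \eqref{Emono} and the continuity of $\cL$, this proves \eqref{lower}. Item 2 follows from \eqref{stab} with $\cL_{\min}=t_1^2W_0^2/(8|t_0|\mathcal I_0)$.

\subsubsection{Genericity}
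The energy topology is that of $\lambda\in L^1$, $\sqrt\lambda\,\Phi\in L^2$ and $\log\Omega,K\in W^{1,1}$. The functional $W_0$ is continuous in it, so $\{W_0>0\}$ is open.

The field $L_0$ enters the constraints only through $\Re(L_0\overline{L_1})$. So the modification
\begin{equation}\label{perturb}
L_0\longmapsto L_0+\varphi\,\mathbf n,\qquad \varphi\text{ real},\quad|\mathbf n|=1,\quad\Re(\mathbf n\overline{L_1})=0,
\end{equation}
with all other fields unchanged, preserves the constraints. A measurable $\mathbf n$ always exists. For smooth data, $\mathbf n$ can be chosen smooth on some interval. A tall and narrow bump $\varphi$, of arbitrarily small $L^2$ norm, makes $W_0>0$.

For $\kappa>0$, the intersection of these open sets over a sequence $t_1\to0$ is $\{\LL\notin L^\infty\}$, which is dense by \eqref{perturb} with $\varphi$ unbounded. For $\kappa=0$ we have $W_0>0$ unless $\LL=0$.

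\subsubsection{Sharpness}
The flat Kasner solution of \cite{IW} can be written as
\[
\mu=0,\quad P=\log r,\quad Q=0,\quad K=2/r^2,\quad \lambda=\Omega^{-2}=1-r^{-2}.
\]
Here $|Y_\pm|=1/r$, and $\cL\to0$ as $r\to1$. A threshold $\kappa'/r_1$ with $\kappa'<1$ would contradict \eqref{lower} when $1<r_0<1/\kappa'$ and $r_1\to1$.

Next consider homogeneous Gowdy Euler flows with $Q=0$ and $\mu>0$. By \eqref{Y}, $r\lambda P_r$ is a constant $\epsilon$, so $W_0=2|\epsilon|/r_0$. By \eqref{metric} and \eqref{energy}, $(r\cE)_r=3r\lambda\Omega^2(\mu-p)=3\lambda_r$. Thus $\mathcal C=r\cE-3\lambda$ is constant, and
\begin{equation}\label{homog}
r\lambda_r=\frac12\Bigl(1-\frac p\mu\Bigr)\Bigl(\mathcal C+\frac32\lambda-\frac{\epsilon^2}{2\lambda}\Bigr),\qquad \inf\Bigl(1-\frac p\mu\Bigr)>0 .
\end{equation}
For a linear pressure law this equation is in \cite{GL}. Fix $\lambda(r_0)$ and $\mathcal C>0$. Then $r\lambda_r$ is bounded below, uniformly in $\epsilon$, as long as $\lambda\ge\epsilon^2/\mathcal C$. Hence, for some $r_1>0$ independent of $\epsilon\ne0$, we have $\cL(r_1)\le\epsilon^2/\mathcal C=O(W_0^2)$. \qed

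\part{Classification of collapsing Einstein--Euler flows}

\section{Pointwise bounds near the collapse}\label{s4}

Throughout this part we assume \eqref{symbol}. Smooth Euler flows are reversible, so we orient $u$ toward increasing $r$. We use the classical theory of symmetrizable hyperbolic systems \cite{M}: smooth solutions with $\mu>0$ exist locally, are unique, depend continuously on the data, and continue as long as they are bounded in $C^1$ and stay in a compact set of states. The constraints propagate \cite[Section 3.3]{LL}.

In this section we fix a collapsing flow on $(r_*,r_0]$ and put $s=r-r_*$ and $\phi=(P,Q)$. Constants may depend on the flow, and we decrease $r_0$ when convenient.

\subsection{Fluid variables and geometric bounds}

Let $N$ be the particle density, defined by $d\log N=d\mu/(\mu+p)$ and a fixed normalization. Put
\[
h=(\mu+p)/N,\qquad \xi=\log h,\qquad k=\sqrt{p'} .
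\]
Then $\sup k<1$ and $d\log N=k^{-2}d\xi$. The ratio $N/h$ increases from $0$ to $\infty$ with $\mu$. Write
\[
u=\Gamma U+u^\parallel,\qquad U=\cosh\theta\,e_0+\sinh\theta\,e_1,\qquad E=\sinh\theta\,e_0+\cosh\theta\,e_1,
\]
where $\Gamma^2=1+j^2/h^2$ and $j=h|u^\parallel|$. Particle conservation defines the coordinate $m$ by
\begin{equation}\label{m}
Um=0,\qquad Em=rN\Gamma .
\end{equation}
On a slice, $dm=N^0dV$ with $N^0=N\Gamma\cosh\theta$. By \cite[Section 7.1]{LL},
\begin{equation}\label{twist}
K=r^{-1}\mathsf M^{-1}\Kt(m),\qquad hu^\parallel=-\tfrac12\mathsf M^{-1}\Kt'(m),\qquad
\mathsf M=r^{1/2}\begin{pmatrix}e^{P/2}&0\\Qe^{P/2}&e^{-P/2}\end{pmatrix},
\end{equation}
with $K$ and $u^\parallel$ viewed in $\RR^2$. The connection form of the quotient is
\begin{equation}\label{omega}
\begin{aligned}
\omega_0=g(\nabla e_0,e_1)&=\lambda^{-1}(\log\Omega)_x\,dr+\lambda(\log(\Omega\lambda))_r\,dx\\
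&=-\frac r2\Omega^2M^{01}dr+\Bigl(\frac r2\Omega^2M^{00}-\frac1{4r}\Bigr)\lambda\,dx .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item We have $|Y_\pm|\le1/r_*$, the map $\phi$ converges uniformly to a constant $\phi_*$, and $K,j$ are bounded.
\item The energy has a limit $\cE_*\in(0,\infty)$, and
\[
\Omega\asymp\frac{\cV}{\cL},\qquad\cV\to0,\qquad\int_{r_*}^{r_0}\max_x\Omega\,dr<\infty,\qquad\Bigl|\int T^{01}\Omega\,dV\Bigr|\le C\cL .
\]
\item On the slices, $\int\omega_0\to\cE_*/2$ and $\int\bigl(|\omega_0(\del_x)|+|d\omega_0(\del_r,\del_x)|\bigr)dx\le C$. Consequently, for any smooth field $\del_r+v\del_x$, the integrals of $\omega_0$ along its integral curves between two given slices differ from one another by at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply \eqref{lower} from an arbitrary initial slice and let $r_1\to r_*$. This forces $|Y_\pm|\le1/r_*$. In the hyperbolic metric $dP^2+e^{2P}dQ^2$, the map $\phi$ is therefore Lipschitz in $r$, and the loop $\phi(r,\cdot)$ has length at most $\cL/r_*$. Then use \eqref{twist}.

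2. By \eqref{metric} and \eqref{energy}, $|\cE'|\le C\cE$, which gives $\cE_*$. The lapse constraint bounds the oscillation of $\log\Omega$ on a slice by $\cE/2$, so $\Omega\asymp\cV/\cL$. Since $r^{1/2}\Omega^2\lambda$ is non-decreasing in $r$, the Cauchy--Schwarz inequality gives $\cV^2\le C\cL$. Near $r_*$,
\[
(r^{-3/4}\cV)'=\tfrac12r^{1/4}\int M^{00}\Omega^2dV\ge C^{-1}\max_x\Omega,
\]
so $\max_x\Omega$ is integrable. The last bound follows from $\int M^{01}\Omega\,dV=0$ and item 1.

3. We have $\int\omega_0=\cE/2-\cL/r$, and the bounds follow from \eqref{metric} and \eqref{energy}. Two integral curves bound a strip that covers each slice at most once. Apply Stokes' formula to it.
\end{proof}

\subsection{Riemann invariants}

Let $\omega=g(\nabla U,E)=d\theta+\omega_0$, and let the indices $A,B$ refer to the Killing basis of the orbits. Set
\[
c=\bigl(\Gamma^2(k^{-2}-1)+1\bigr)^{-1/2}\le k,\qquad \alpha=1/(c\Gamma^2).
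\]
The Euler equations are $d(hu^\flat)(u,\cdot)=0$ and $\operatorname{div}(Nu)=0$. The orbit components of the first say that $hu_A$ is transported. In its $E$ component the derivatives of $hu_A$ cancel, because $(h\Gamma)^2=h^2+g^{AB}(hu_A)(hu_B)$. We obtain
\begin{equation}\label{euler}
\begin{aligned}
\omega(U)+\Gamma^{-2}E\xi&=-\tfrac12\Gamma^{-2}E(g^{AB})u_Au_B-\Gamma^{-1}u^\parallel\cdot K,\\
\omega(E)+(c\Gamma)^{-2}U\xi&=-\tfrac12\Gamma^{-2}U(g^{AB})u_Au_B-U\log r .
\end{aligned}
\end{equation}
Adding $\pm c$ times the second line to the first, the left side becomes $(\omega\pm\alpha\,d\xi)(U\pm cE)$. We call the integral curves of $U\pm cE$ the \emph{$\pm$ sound rays}. Regard $\alpha$ as a function of $(\xi,j)$ and define
\[
\psi(\xi,j)=\psi_0(\xi)+\int_\xi^\infty(k^{-1}-\alpha)\,d\xi',\qquad \psi_0'=1/k .
\]
Then $\psi$ is smooth in $(\xi,j^2)$, and $\psi_\xi=\alpha$. Along the flow, $\psi_0\le\psi\le C(1+\xi_+)$.

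\begin{lemma}\label{lem:RI}
Along the $\pm$ sound rays, for every $\epsilon>0$,
\begin{equation}\label{RI}
|d\psi\pm\omega|\le C(1+\Omega)\,dr+C\,\frac{|dm|}h,\qquad
\frac{|dm|}h\le\epsilon\,|dm|+C_\epsilon\,\Omega\,dr .
\end{equation}
\end{lemma}

\begin{proof}
We have $(U\pm cE)r\ge C^{-1}\cosh\theta/\Omega$. By Lemma~\ref{lem:geom}, the right sides of \eqref{euler} are $O(1+\cosh\theta/\Omega)$. Thus $|\alpha\,d\xi\pm\omega|\le C(1+\Omega)dr$. Also $|dj|\le C|dm|+Cj\,dr$ by \eqref{twist}.

From $\alpha\le1/(k\Gamma)$, $|\del_\Gamma\log\alpha|\le2/\Gamma$ and $\del_j\Gamma\le1/h$, we get
\[
|\psi_j|\le\int_h^\infty\frac{2\,dh'}{k\,(h'^2+j^2)}\le\frac C{h+j}.
\]
The last step is clear if $p'(0)>0$, since $k$ is then bounded below. In the polytropic case $h$ is bounded below, and the Cauchy--Schwarz inequality on dyadic intervals gives
\[
\int_{\mu\le1}\frac{d\xi}k\le\int_0^1\frac{\sqrt{p'}}{\mu}\,d\mu\le\sum_{i\ge0}\bigl(2^{i+1}p(2^{-i})\bigr)^{1/2}<\infty .
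\]
This proves the first inequality.

Since $c\Gamma$ is bounded, \eqref{m} gives $|dm|\le CN\Omega\,dr$. The second inequality follows because $N/h$ is bounded where $h\le1/\epsilon$.
\end{proof}

\subsection{Uniform compression}

\begin{proposition}\label{prop:bounds}
As $r\to r_*$, the rapidity $\theta$ stays bounded, $\mu\to\infty$ uniformly, and
\[
\cL\asymp s,\qquad \Omega h\asymp1,\qquad N/h\asymp1/s .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the density grows with the winding of sound rays.} By Lemma~\ref{lem:geom} we may assume
\[
\int_{\{r=r_0\}}\omega_0-\iint_{\{r<r_0\}}|d\omega_0|\ge\cE_*/4 .
\]
From a point $o$ draw the sound rays $\gamma_\pm$ up to $r=r_0$, in the universal cover. Along $\gamma_\pm$ the function $\pm m$ increases, by an amount $n_\pm$. Put $n=n_++n_-$.

The two rays bound a triangle that covers each slice at most $n/m_0+1$ times, and its top side has $m$-length $n$. Stokes' formula gives
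\[
\int_{\gamma_+}\omega_0-\int_{\gamma_-}\omega_0\ge\frac{\cE_*}{4m_0}\,n-C .
\]
By \eqref{RI} and the integrability of $\max_x\Omega$,
\[
(\psi\pm\theta)(o)\ge\pm\int_{\gamma_\pm}\omega_0-C\epsilon\,n_\pm-C_\epsilon .
\]
Add these and fix $\epsilon$ small. Then $\psi(o)\ge n/C-C$. Hence there is $n_0$ such that $h(o)\ge e^{n/C}$ whenever $n\ge n_0$.

\emph{Step 2: bounded oscillation.} Let $o$ move along a fixed $\pm$ ray, so that $|dm|=|dn_\pm|$. The integral of $|dm|/h$ over $\{n_\pm\ge n_0\}$ is bounded by Step 1. Over $\{n_\pm\le n_0\}$ it is bounded by \eqref{RI} with $\epsilon=1$. So $\int|d\psi\pm\omega|\le C$ along every $\pm$ ray. By item 3 of Lemma~\ref{lem:geom}, $\psi\pm\theta$ has bounded oscillation on slices. The same then holds for $\psi$ and $\theta$.

\emph{Step 3: the density diverges.} Suppose $\min_x\psi$ is bounded above along a sequence $r\to r_*$. Then $\xi$, $N/h$ and $N\Gamma\le N+jN/h$ are bounded above on these slices. Since $m_0=\int N\Gamma\cosh\theta\,dV$ and $\cV\to0$, Step 2 shows that eventually $|\theta|\ge1$ on the whole slice. So $T^{01}=(h/N)(N^0)^2\tanh\theta$ has one sign, and Lemma~\ref{lem:geom} gives
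\[
\cL\gtrsim\frac{\cV}{\cL}\int(N^0)^2dV\ge\frac{m_0^2}{\cL}.
\]
This contradicts $\cL\to0$. Hence $\xi\to\infty$ uniformly, $\Gamma\to1$, and $\xi$ has bounded oscillation. The values of each of $\mu,N,h$ are therefore comparable across a slice.

\emph{Step 4: rates.} Now $|K|^2=o(T^{00})$, so $2\int T^{00}\Omega\,dV\to\cE_*$, while $\int T^{01}\Omega\,dV\to0$. Since $|T^{01}|\ge|\tanh\theta|\,T^{00}$, we cannot have $|\theta|\ge1$ on a whole slice near $r_*$. Thus $\theta$ is bounded, and $\Omega^2\mu\cL\asymp1$.

As $M^{00}-M^{11}\asymp\mu$, equation \eqref{metric} gives $\cL'\asymp1$, so $\cL\asymp s$. Finally $\Omega N\cL\asymp m_0$ and $\mu\asymp Nh$ give the other two relations.
\end{proof}

\section{The rescaled system}\label{s5}

\subsection{Equations in logarithmic time and particle number}

Fix $r_*$ and a twist profile, and use the coordinates $\eta=\log s$ and $m$. Set
\[
\sigma=\frac{k_\infty^2}{1+k_\infty^2},\qquad q=1-2\sigma,\qquad\nu=\frac{k_\infty}\sigma .
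\]
Let $\bar\xi(\eta)$ be the value of $\xi$ at which $q\,r_*s\,N/h=1$. The new unknown is $V=(w_+,w_-,Y_+,Y_-,b,\phi)$, where
\[
b=\log\Omega+\bar\xi,\qquad w_\pm=\nu\bigl(\psi-\psi_0(\bar\xi)\pm\theta\bigr)+2b .
\]
We write $\delta=(w_++w_-)/2$, so that $w_\pm=\delta\pm\nu\theta$. Together with \eqref{m} and \eqref{twist}, $V$ determines the quotient metric and all the fields. By Lemma~\ref{lem:geom} and Proposition~\ref{prop:bounds}, \emph{$V$ is bounded on every collapsing flow}.

We denote by $\sO$ (respectively $\so$) a smooth function of $(\eta,m,V)$ that stays bounded (respectively tends to $0$) with all its partial derivatives as $\eta\to-\infty$, uniformly for bounded $V$. These functions involve no derivative of $V$. They depend only on the pressure law, $r_*$ and the twist profile.

By \eqref{symbol}, $k\to k_\infty$ and $p/(\mu+p)\to\sigma$ as $\xi\to\infty$, and all their $\xi$-derivatives tend to $0$. The implicit function theorem gives $\xi-\bar\xi=\sigma(\delta-2b)+\so$. Hence
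\begin{equation}\label{dict}
q\,rs\,\Omega^2(\mu+p)=e^\delta+\so,\qquad \Omega h=e^{\sigma\delta+qb}+\so,\qquad \bar\xi'=-\sigma/q+\so .
\end{equation}
Moreover $1/h$, $u^\parallel$ and $\Omega$ are of the form $s^\iota\sO$ for some $\iota\in(0,1)$.

\begin{proposition}\label{prop:system}
Every smooth flow with the given twist profile satisfies
\begin{align}
(\del_\eta+a_\pm\del_m)w_\pm&=1-e^\delta+\so,\label{w}\\
(\del_\eta+l_\pm\del_m)Y_\pm&=-e^\delta Y_\pm+\so,\label{Yr}\\
b_m=-e^{\sigma\delta+qb}\sinh\theta+\so,\qquad b_\eta&=\sO,\qquad \phi_\eta=s\,\sO,\qquad\phi_m=s\,\sO,\label{b}\\
\cE=\int\Bigl(2e^{\sigma\delta+qb}\,\frac{\cosh^2\theta-\sigma}{\cosh\theta}&+\so\Bigr)dm,\qquad \cE_\eta=s\int\sO\,dm .\label{E}
\end{align}
The speeds do not depend on $Y_\pm$, and are given by
\[
a_\pm=\pm\frac{k_\infty\,e^{(1-\sigma)\delta-qb}}{q\,(\cosh\theta\pm k_\infty\sinh\theta)}+\so,\qquad
l_\pm=\mp q^{-1}e^{(1-\sigma)\delta-qb\pm\theta}+\so .
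\]
In particular $l_+<a_-<0<a_+<l_-$, with uniform gaps for bounded $V$ and very negative $\eta$.
\end{proposition}

\begin{proof}
Rescale $U\pm cE$ to
\[
D_\pm=s(\del_r+\lambda^{-1}v_\pm\del_x)=\del_\eta+a_\pm\del_m,\qquad v_\pm=\frac{\sinh\theta\pm c\cosh\theta}{\cosh\theta\pm c\sinh\theta}.
\]
By \eqref{m}, $a_\pm=\pm c\,\Gamma rs\Omega N/(\cosh\theta\pm c\sinh\theta)$. Replacing $\pm c$ by $\mp1$ gives $l_\pm$. The formulas for the speeds follow from \eqref{dict}.

Let $f_\pm=(d\psi\pm\omega)(D_\pm)$. By \eqref{euler} and \eqref{twist},
\begin{equation}\label{f}
f_\pm=s^\iota\bigl(\sO+\sO\cdot sY_++\sO\cdot sY_-\bigr),
\end{equation}
with coefficients independent of $Y_\pm$. Since $(2-\nu/k_\infty)(-\sigma/q)=1$, we find
\[
D_\pm w_\pm=1+2D_\pm\log\Omega\mp\nu\,\omega_0(D_\pm)+\so .
\]
By \eqref{metric}, \eqref{omega} and \eqref{dict}, the two middle terms equal, up to $\so$,
\[
\begin{aligned}
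&rs\Omega^2\bigl(2(T^{11}-v_\pm T^{01})\mp\nu(v_\pm T^{00}-T^{01})\bigr)\\
&\qquad=\frac{e^\delta}q\Bigl(2\sigma-\frac{(1+k_\infty^2)\cosh\theta\pm2k_\infty\sinh\theta}{\cosh\theta\pm k_\infty\sinh\theta}\pm k_\infty v_\pm\Bigr)+\so
=\frac{e^\delta}q(2\sigma-1)+\so .
\end{aligned}
\]
This is \eqref{w}. Next, \eqref{Y} becomes
\begin{equation}\label{Yexact}
(\del_\eta+l_\pm\del_m)Y_\pm=-\Lambda Y_\pm-\frac s{2r}(Y_++Y_-)-isY_\pm\Im Y_\mp+\frac s2\Omega^2S .
\end{equation}
Here $\Lambda=s\lambda_r/\lambda=e^\delta+\so$ and $s\Omega^2S=\so$, and both are independent of $Y_\pm$. This gives \eqref{Yr}.

On a slice, $\lambda\,dx=dm/(r\Omega N^0)=s\,\sO\,dm$. With \eqref{dict}, the relations \eqref{b} and \eqref{E} now follow from \eqref{metric}, \eqref{energy} and the definition of $Y_\pm$.
\end{proof}

\subsection{A gradient bound}

\begin{proposition}\label{prop:Lip}
On a collapsing flow, $\del_mw_\pm$ is bounded as $\eta\to-\infty$.
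\end{proposition}

\begin{proof}
\emph{Step 1: light rays.} For $D=\del_r\pm\lambda^{-1}\del_x$, formula \eqref{omega} gives $\lambda_r/\lambda=\pm\omega_0(D)-D\log\Omega$. By Lemma~\ref{lem:geom}, the integral $I$ of $\lambda_r/\lambda$ along a light ray from $r'$ to $r$ varies by at most $C$ within one family of rays. The flow of $D$ multiplies the element $\lambda\,dx$ by $e^I$. So $e^I\asymp\cL(r)/\cL(r')$. Since $\cL\asymp s$, we conclude that $|\int(1-\Lambda)d\eta|\le C$ on every segment of a light ray.

\emph{Step 2: total variation.} Let $z_\pm=(d\psi\pm\omega)(\del_m)$ and $\upsilon_\pm=s\,\del_mY_\pm$. We have $\omega_0(\del_m)=O(1)$, so $\del_mw_\pm=\nu z_\pm+O(1)$. Also $d\omega_0(\del_\eta,\del_m)=O(s)$ by \eqref{energy}. Put $\Sigma=1+\sum_\pm(|z_\pm|+|\upsilon_\pm|)$. From $d(d\psi\pm\omega)=\pm d\omega_0$, \eqref{f} and \eqref{Yexact},
\begin{equation}\label{z}
\begin{aligned}
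\del_\eta z_\pm+\del_m(a_\pm z_\pm)&=\del_mf_\pm\pm d\omega_0(\del_\eta,\del_m)=O(s^\iota\Sigma),\\
\del_\eta\upsilon_\pm+\del_m(l_\pm\upsilon_\pm)&=(1-\Lambda)\upsilon_\pm+O(s\Sigma).
\end{aligned}
\end{equation}
By Step 1, the homogeneous equations have propagators bounded on $L^1(dm)$, uniformly in both time directions. Since $s^\iota$ is integrable at $\eta=-\infty$, Duhamel's formula and Gronwall's lemma give $\int\Sigma\,dm\le C$.

\emph{Step 3: crossing waves.} Take a segment of a $+$ sound ray of $\eta$-length $2$. Integrate the balance law for $|z_-|$ implied by \eqref{z} over a triangle bounded by this segment, a $-$ sound ray and a slice. This gives $\int(a_+-a_-)|z_-|\,d\eta\le C$ along the segment. The same argument with light rays applies to $|\upsilon_\pm|$. As the speeds are separated, $|z_-|+|\upsilon_+|+|\upsilon_-|$ has bounded integral on the segment.

\emph{Step 4: Riccati equation.} We compute
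\[
\frac{\del\log|a_\pm|}{\del w_\pm}=\frac{1\mp k_\infty v_\pm}{2(1+k_\infty^2)}+\so\ge C^{-1}.
\]
Along the segment, \eqref{z} therefore has the form $z_+'=-B_2z_+^2+B_1z_++B_0$, with $B_2\ge C^{-1}$ and $\int(|B_0|+|B_1|)\le C$. Remove $B_1$ by an integrating factor, and then remove $B_0$ by subtracting a primitive. The new unknown satisfies $Z'\le-Z^2/C$ whenever $|Z|\ge C$. If $|Z|$ were large at the midpoint, it would blow up within unit time in one of the two directions. The flow is smooth, so $z_+$ is bounded. The case of $z_-$ is symmetric.
\end{proof}

\section{Existence, uniqueness, and genericity}\label{s6}

\subsection{Damping of oscillations}

For a pair $u=(u_+,u_-)$ of functions of $m$, let $\osc u$ be the maximum minus the minimum over $m$ and over both components.

\begin{lemma}\label{lem:mix}
On $[\eta_0,\eta_1]\times\RR/m_0\mathbb Z$, let smooth functions satisfy
\[
(\del_\eta+a_\pm\del_m)u_\pm=\gamma\,(u_\mp-u_\pm)+g_\pm,
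\]
with $\pm a_\pm,\gamma\in[C_0^{-1},C_0]$ and $|\del_ma_\pm|\le C_0$. Then, with $C=C(C_0,m_0)$,
\[
\osc u(\eta)\le Ce^{-(\eta-\eta_0)/C}\osc u(\eta_0)+C\sup_{[\eta_0,\eta]}|g_\pm| .
\]
\end{lemma}

\begin{proof}
By Duhamel's formula we may assume $g_\pm=0$. Constants are then solutions, and positivity is preserved. Let $u\ge0$ and $T=C_0m_0$.

Take a $+$ characteristic on $[\eta_0,\eta_0+T]$. Let $\Xi(\eta)$ be the position at time $\eta_0$ of the $-$ characteristic that meets it at time $\eta$. Integrating along both families shows that, at its endpoint,
\[
u_+\ge C^{-1}\int_{\eta_0}^{\eta_0+T}u_-(\eta_0,\Xi(\eta))\,d\eta .
\]
We have $0<\Xi'\le C$, and $\Xi$ covers a full period. So $u_+(\eta_0+T,\cdot)\ge C^{-1}\int u_-(\eta_0,m)\,dm$. This bound persists up to time $\eta_0+2T$ with a larger $C$. The symmetric argument on $[\eta_0+T,\eta_0+2T]$ gives it for $u_-(\eta_0+2T,\cdot)$.

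Apply this to $u-\min u(\eta_0)$ and to $\max u(\eta_0)-u$, and add. The oscillation contracts by a fixed factor in time $2T$.
\end{proof}

Given $\cE_*$ and $\phi_*$, define $b_*$ by $\cE_*=2(1-\sigma)m_0e^{qb_*}$, and put $V_*=(0,0,0,0,b_*,\phi_*)$. Let $\varepsilon(\eta)$ be a non-decreasing function, tending to $0$ at $-\infty$, which bounds $s$ and the $C^1$ norms of the terms $\so$ in Proposition~\ref{prop:system} on the bounded set of values of $V$ under consideration.

\begin{lemma}\label{lem:C0}
Consider a flow with $|V|+|\del_mw_\pm|\le C_0$ for $\eta_0<\eta\le\eta_1$, where $\eta_1$ is sufficiently negative. Assume either $V(\eta_0)=V_*$, or $\eta_0=-\infty$ with $\cE\to\cE_*$ and $\phi\to\phi_*$. Then
\[
|V-V_*|+|b_m|+|\phi_m|\le C\varepsilon(\eta),
\]
with $C$ independent of $\eta_0$.
\end{lemma}

\begin{proof}
By \eqref{w}, Lemma~\ref{lem:mix} applies to $(w_+,-w_-)$ with $\gamma=(e^\delta-1)/(2\delta)$. If $\eta_0=-\infty$, let the initial time tend to $-\infty$. So $\osc(w_+,-w_-)\le C\varepsilon$. At a spatial maximum of $b$, equation \eqref{b} gives $|\theta|\le C\varepsilon$. Hence $|w_\pm|\le C\varepsilon$.

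Integrating \eqref{Yr} along characteristics gives $|Y_\pm|\le C\varepsilon$. Then \eqref{b} bounds $b_m$, $\phi_m$ and $\phi-\phi_*$. Finally, the second relation in \eqref{E} gives $|\cE-\cE_*|\le C\varepsilon$, and the first gives $|b-b_*|\le C\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

\subsubsection{Asymptotics}
By Proposition~\ref{prop:Lip}, Lemma~\ref{lem:C0} applies to every collapsing flow, so $V\to V_*$. With Lemma~\ref{lem:geom} and Proposition~\ref{prop:bounds}, this gives the stated limits. Moreover $\|\Phi\|_{L^2}^2\gtrsim\int\mu\,dV\asymp h\to\infty$.

\subsubsection{Existence}
Prescribe $V=V_*$ at a very negative time $\eta_0$. Take $x=m/m_0$ and $\lambda=m_0/(r\Omega N\Gamma)$ there, and define $K,u^\parallel$ by \eqref{twist}. The twist constraints hold by construction. The lapse constraint holds since $\Omega$ is constant and $M^{01}=0$. Solve the Cauchy problem toward increasing $\eta$.

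Suppose $|V-V_*|+|\del_mV|\le\epsilon_0\le1$ on $[\eta_0,\eta]$, with $\eta\le\eta_1$. Then Lemma~\ref{lem:C0} applies. Let $Z_n$ be the supremum of $|\del_m^n(w_\pm,Y_\pm)|$ on this interval. Differentiating \eqref{w} and \eqref{Yr} gives
\[
\begin{aligned}
(\del_\eta+a_\pm\del_m)\del_m^nw_\pm&=-\tfrac12e^\delta(\del_m^nw_++\del_m^nw_-)+g_n,\\
(\del_\eta+l_\pm\del_m)\del_m^nY_\pm&=-e^\delta\del_m^nY_\pm+g_n,
\end{aligned}
\]
where $g_n$ stands for the remaining terms. Since $\del_m^nw_+$ vanishes somewhere, $\osc(\del_m^nw_+,-\del_m^nw_-)$ controls both sup norms. Lemma~\ref{lem:mix} and integration along light rays yield $Z_n\le C\sup|g_n|$.

For $n=1$ we have $|g_1|\le C(\epsilon_0+\varepsilon)Z_1+C\varepsilon$. Choose $\epsilon_0$ small and then $\eta_1$ very negative, independently of $\eta_0$. We get
\begin{equation}\label{C1}
|V-V_*|+|\del_mV|\le C\varepsilon(\eta)\le\epsilon_0/2 .
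\end{equation}
So the solution exists up to $\eta_1$ and satisfies \eqref{C1}.

For $n\ge2$, the derivatives $\del_m^nb$ and $\del_m^n\phi$ are of lower order, by \eqref{b}. The remainder $g_n$ is affine in the derivatives of order $n$, with coefficients $O(\varepsilon)$ by \eqref{C1}. By induction, $|g_n|\le C_n\varepsilon Z_n+C_n$. This bounds $Z_n$ where $C_n\varepsilon$ is small, and Gronwall's lemma bounds it on the remaining compact interval. All bounds are independent of $\eta_0$, and the equations control the $\eta$-derivatives.

Along a sequence $\eta_0\to-\infty$, the solutions converge in $C^\infty_{\rm loc}$ to a flow $\widehat V$ on $(-\infty,\eta_1]$ satisfying \eqref{C1}. Areal coordinates are recovered by taking $x$ constant along the normals to the slices. This flow has $\cL=\int dm/(r\Omega N^0)\asymp s$, and it has the prescribed limits.

\subsubsection{Uniqueness}
Let $V$ be any collapsing flow with the same data as $\widehat V$. Write $\Delta$ for the difference between the two, and let $d(\eta)=\sup_{\eta'\le\eta}\|\Delta V(\eta')\|_\infty$, which is finite. Subtract the equations, keeping the speeds of $V$ on the left. Since $\widehat V$ satisfies \eqref{C1},
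\[
\begin{aligned}
(\del_\eta+a_\pm\del_m)\Delta w_\pm&=-\gamma(\Delta w_++\Delta w_-)+O(\varepsilon d),\qquad \gamma=\frac{\Delta(e^\delta)}{2\Delta\delta},\\
(\del_\eta+l_\pm\del_m)\Delta Y_\pm&=-e^\delta\Delta Y_\pm+O(\varepsilon d).
\end{aligned}
\]
By Proposition~\ref{prop:Lip}, we may use Lemma~\ref{lem:mix} from $\eta=-\infty$. Thus $\osc(\Delta w_+,-\Delta w_-)$ and $\Delta Y_\pm$ are $O(\varepsilon d)$.

Both flows are within $O(\varepsilon)$ of $V_*$, so \eqref{b} gives $\Delta b_m=-e^{qb_*}\Delta\theta+O(\varepsilon d)$. At a spatial maximum of $\Delta b$ we find $\Delta\theta=O(\varepsilon d)$. Hence $\Delta w_\pm$ and $\Delta b_m$ are $O(\varepsilon d)$ everywhere.

The limits of $\phi$ and $\cE$ agree, so integration from $-\infty$ shows that $\Delta\phi$ and $\Delta\cE$ are $O(sd)$. The first relation in \eqref{E} then gives $\Delta b=O(\varepsilon d)$.

Altogether $d\le C\varepsilon d$, so $d=0$ for $\eta$ very negative. Uniqueness for the Cauchy problem extends the equality to the common interval of existence.

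\subsubsection{Rigidity}
If $u^\parallel=0$, then $\Kt$ is constant by \eqref{twist}. All translates of $V$ in $m$ are collapsing flows with the same data. By uniqueness $V$ is independent of $m$, so the flow is homogeneous.

In Gowdy symmetry, Theorem~\ref{thmA} with $\kappa=0$ also forces $\LL=0$, and \eqref{homog} applies with $\epsilon=0$. If $\mathcal C>0$, then $r\lambda_r$ is bounded below and $\lambda$ vanishes at some $r_*>0$. If $\mathcal C\le0$, then $r\lambda_r\le\frac34\lambda$ and it does not.

\subsubsection{Genericity}
The smooth solutions of the constraints at $r_0$ with $\mu,\Omega,\lambda>0$ form a Baire space. Normalize $m=0$ at $(r_0,0)$. Let $\mathcal F_n$ be the set of data generating a collapsing flow with
\[
r_*\ge1/n,\qquad\mu\ge1/n,\qquad1/n\le\cL/s\le n,\qquad|V|+|\del_mV|\le n\quad\text{on }(r_*,r_0].
\]
By uniqueness and \eqref{C1}, these sets cover all collapsing data.

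Take a convergent sequence in $\mathcal F_n$, and a subsequence along which $r_*$ converges to some $\rho$. By continuous dependence and the continuation criterion, the flow of the limiting datum exists on $(\rho,r_0]$ and obeys the same bounds. So it collapses at $\rho$. Thus $\mathcal F_n$ is closed and $r_*$ is continuous on it. The limits $\cE_*$ and $\phi_*$ are continuous too, because $\cE$ and $\phi$ are Lipschitz in $r$, uniformly along the sequence.

Suppose $\mathcal F_n$ has an interior point. Apply \eqref{perturb} with $\varphi$ in a small ball of a five-dimensional space of bump functions. These data are distinct, and they share the function $m(x)$ and the twist profile. By uniqueness, $(r_*,\cE_*,P_*,Q_*)$ is then a continuous injection of a ball of $\RR^5$ into $\RR^4$. This contradicts invariance of domain. So each $\mathcal F_n$ is nowhere dense. \qed

\section{Conclusions and perspectives}\label{s7}

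\subsubsection{Summary}
The lower bound on the conformal length in \cite[Theorem 1.2]{LL} follows from an explicit generic condition on the initial data. For smooth perfect fluids of positive density satisfying \eqref{symbol}, it fails exactly on the flows described in Theorem~\ref{thmB}.

\subsubsection{Open questions}
For anisotropic Navier--Stokes potentials with non-zero parallel velocity, \eqref{kappa} remains an assumption. The bound $C^\parallel$ on the initial data is not needed for \eqref{lower}, but it is still used in \eqref{stab}. The classification does not cover flows with shocks, vacuum regions or dissipation. For those, Theorem~\ref{thmA} gives only the necessary condition $\Omega|L_0\pm L_1|\le\kappa/|t_*|$ for collapse at time $t_*$.

\end{document}
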